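\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\A{\mathfrak{A}}
\def\s{\mathfrak{s}}

\title{L--space surgeries on L--space links with three or more components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all rational L--space surgeries on an arbitrary 3-component L--space link from its $H$-function. The surgery complex of such a link has a higher differential, and we use $\mathrm{Pin}(2)$-symmetry to compute it in every case where it decides the answer. We deduce that a 3-component L--space link with a very good point has only positive definite L--space surgeries, unless it is the Borromean rings. For any number of components, we show that an L--space link whose very negative surgeries are L--spaces is a forest of unknots, unless it contains the Borromean rings.
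\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an \emph{L--space} if $\widehat{HF}(Y,\s)$ is one-dimensional for each Spin$^c$ structure $\s$. Conjecturally, an irreducible $Y$ is an L--space exactly when $\pi_1(Y)$ is not left-orderable \cite{BGW}. Many of the known L--spaces are surgeries on \emph{L--space links}, the links in $S^3$ whose sufficiently positive integral surgeries are all L--spaces. The basic problem about such a link is to find the rest of its L--space surgeries. For a nontrivial knot the answer is $r\geq 2g-1$ \cite{OS11}, so it can be read from the Alexander polynomial.

For two components, Y. Liu \cite{Liu} computed the Floer homology of integral surgeries from the $H$-function, which is in turn computed from the Alexander polynomials of the sublinks. Chen, Zemke and Zhou extended this to the whole surgery module \cite{CZZ}. Gorsky and N\'emethi \cite{GN} asked when the set of L--space surgeries is bounded from below, and proved that a \emph{very good point} of the $H$-function forces every L--space surgery to be positive definite. B. Liu \cite{BLiu} described the set for several families, and showed that the Hopf link is the only nontrivial 2-component L--space link with very negative L--space surgeries. See \cite{SZ} for two-bridge links.

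With more components, there are results for plumbed links and for satellites by algebraic links \cite{BLZ,Ras}. In general there is a new difficulty. The $H$-function gives only the second page of a spectral sequence converging to the Floer homology of a surgery, and from three components on this spectral sequence need not collapse. Relatedly, Hendricks, Stoffregen and Zemke showed that the link Floer complex of the Borromean rings is not formal \cite{HSZ}. We show that for three components the L--space surgeries can nevertheless be read from the $H$-function.

Let $\L=L_1\cup L_2\cup L_3$ be an L--space link with linking numbers $l_{ij}$, and let $\bm r\in\Q^3$, where $r_i$ has denominator $q_i$. For $\bm\theta\in\prod_i\frac1{q_i}\Z$, define $f=f_{\bm\theta}:\Z^3\to\Z$ by $f(\bm0)=0$ and
\begin{equation}\label{ftheta}
f(\bm x)-f(\bm x+\bm e_i)=a_i(\bm x):=\lfloor r_ix_i+\theta_i\rfloor+\sum_{j\neq i}l_{ij}x_j .
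\end{equation}
Divide $\R^3$ into unit cubes. The cell spanned at $\bm x$ by the vectors $\bm e_i$, $i\in B$, is given the weight
$$f(\bm x)+H_{\L_B}\Big(\big(a_i(\bm x)+\tfrac12\textstyle\sum_{j\in B\setminus i}l_{ij}\big)_{i\in B}\Big),$$
where $\L_B$ is the sublink indexed by $B$. The possibly infinite sums of cells of weight $m$ form a chain complex over $\Z/2\Z$, in which the boundary of a cell is the sum of its codimension one faces of weight $m$. Let $\E_k(f,m)$ be its $k$-th homology, and put $\E(f)=\prod_{k,m}\E_k(f,m)$.

\begin{theorem}\label{thm:main}
Let $\L$ be a 3-component L--space link, and suppose that the surgery matrix $\Lambda$ of $\bm r\in\Q^3$ is nonsingular. Then $S^3_{\bm r}(\L)$ is an L--space if and only if every $f=f_{\bm\theta}$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\dim\E(f)=1$;
\item[(b)] $\dim\E(f)=3$, and $\E_0(f,m)$ and $\E_3(f,m+1)$ are both nonzero for some $m$.
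\end{itemize}
If \textup{(b)} holds for some $\bm\theta$, then either $\Lambda$ is negative definite and $\L$ is Brunnian, or $\Lambda$ is positive definite and $r_i<2g(L_i)-1$ for all $i$.
\end{theorem}

Only the class of $\bm\theta$ modulo $\Lambda\Z^3$ matters, so there are $|H_1(S^3_{\bm r}(\L))|$ functions to test.

\begin{corollary}\label{cor:det}
The set of rational L--space surgeries on a 3-component L--space link is determined by its linking numbers and the normalized Alexander polynomials of its sublinks.
\end{corollary}

Following \cite{GN}, call $\bm s$ a \emph{very good point} if, for every $i$, both $H_\L(\bm s)$ and $H_\L(-\bm s)$ strictly decrease when the $i$-th argument is replaced by $+\infty$. The theorem of Gorsky and N\'emethi is false for three components, and it has exactly one counterexample.

\begin{theorem}\label{thm:good}
Let $\L$ be a 3-component L--space link with a very good point, other than the Borromean rings. If $S^3_{\bm r}(\L)$ is an L--space, then $\Lambda$ is positive definite.
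\end{theorem}

Our last result allows any number of components. A \emph{forest of unknots} is a link obtained from an unlink by repeatedly adding a meridian of a component. The \emph{linking graph} of a link has a vertex for each component, and an edge for each pair with nonzero linking number.

\begin{theorem}\label{thm:negative}
Let $\L$ be an L--space link such that $S^3_{\bm d}(\L)$ is an L--space whenever all $d_i\ll0$. Then the linking graph of $\L$ is a forest. Moreover, $\L$ is a forest of unknots if and only if none of its sublinks is the Borromean rings.
\end{theorem}

Adding meridians to the Borromean rings gives links that satisfy the hypothesis and have any number $n\ge3$ of components. We do not know whether Corollary \ref{cor:det} holds for $n\geq4$, or whether the positive definite case of (b) is realized by a link in $S^3$.

The proofs use the surgery complex of Manolescu and Ozsv\'ath \cite{MO}, viewed as a weighted cell complex as in \cite{Ne,GLM,BLiu}. For three components it has one higher differential $d_3$. For algebraically split links, the effect of the triple linking number on the Floer homology of surgeries was studied in \cite{GLLM}; here we allow arbitrary linking numbers. We first show that $d_3$ can produce an L--space only in two configurations, each consisting of 27 cells. We then change the framings, or add meridians, so that the configuration accounts for all of the Floer homology of another manifold in a self-conjugate Spin$^c$ structure. There, a restriction coming from $\mathrm{Pin}(2)$-symmetry, due to Hanselman, Kutluhan and Lidman \cite{HKL}, forces $d_3\neq0$.

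\medskip
{\bf Organization of the paper.} Section \ref{sec:H} introduces the weights and describes the effect of adding a meridian. Section \ref{sec:complex} relates them to rational surgeries and gives two truncations. Theorem \ref{thm:main}, Corollary \ref{cor:det} and Theorem \ref{thm:good} are proved in Section \ref{sec:three}, and Theorem \ref{thm:negative} in Section \ref{sec:negative}.

\medskip
{\bf Notation and Conventions.} Floer homology and the groups $\E$ have coefficients in $\F=\Z/2\Z$. Links are oriented, and $g_i$ is the genus of $L_i$. The matrix $\Lambda$ has the surgery coefficients on the diagonal and the $l_{ij}$ elsewhere. Vectors are bold, and $\bm e_1,\dots,\bm e_n$ is the standard basis. For $B\subset\{1,\dots,n\}$ and $i\in B$ we put $\ell^B_i=\sum_{j\in B\setminus i}l_{ij}$, and we omit $B$ when it is the whole set.

\section{The $H$-function and weighted cells}\label{sec:H}

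\subsection{The $H$-function}
Let $\L$ be an $n$-component L--space link, and let $\H(\L)=\Z^n+\bm\ell/2$. Its sublinks are L--space links. For $\bm s\in\H(\L)$, the generalized Floer complex $\A^-(\L,\bm s)$ has homology $\F[[U]]$, with generator in degree $-2H_\L(\bm s)$ \cite{Liu}. We shift the argument and write
$$h_B(\bm a)=H_{\L_B}(\bm a|_B+\bm\ell^B/2),\qquad h_\emptyset=0 .$$
We need the following facts from \cite{BG,GN15,Liu}. First, $h_B(\bm a)-h_B(\bm a+\bm e_i)\in\{0,1\}$. Second, $H_\L(-\bm s)=H_\L(\bm s)+\sum s_i$. Third,
\begin{equation}\label{alex}
h_B(\bm a)=\sum_{\emptyset\neq C\subset B}(-1)^{|C|-1}\sum_{\substack{\bm u\in\Z^C\\ u_i>a_i\ \forall i\in C}}\chi_C(\bm u),
\end{equation}
where $\chi_C(\bm u)$ is the Euler characteristic of $HFL^-(\L_C,\bm u+\bm\ell^C/2)$. It is the coefficient of $\bm t^{\bm u+\bm\ell^C/2}$ in $\prod_{i\in C} t_i^{1/2}\cdot\Delta_{\L_C}$ if $|C|>1$, and in $\Delta_{\L_C}/(1-t^{-1})$ if $|C|=1$. Here $\Delta$ is the symmetrized Alexander polynomial, normalized with the appropriate sign. For a single component, $h_i(a)=0$ if and only if $a\geq g_i$. In particular $h_i(g_i-1)=1$.

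\subsection{Weights}
\begin{definition}
A \emph{potential} for $\L$ is a function $f:\Z^n\to\Z$ of the form
$$f(\bm x)=\sum_i\phi_i(x_i)-\sum_{i<j}l_{ij}x_ix_j .$$
Put $a_i(\bm x)=f(\bm x)-f(\bm x+\bm e_i)$. The open cell $(\bm k,B)=\bm k+\sum_{i\in B}(0,1)\bm e_i$ has \emph{weight}
$$w_f(\bm k,B)=f(\bm k)+h_B(\bm a(\bm k)).$$
Its \emph{front} and \emph{back} faces in the direction $i\in B$ are $(\bm k,B\setminus i)$ and $(\bm k+\bm e_i,B\setminus i)$.
\end{definition}

The weight of a cell depends only on the values of $f$ at its vertices. The symmetry of the $H$-function says that the potential $\check f(\bm x)=f(-\bm x)$ satisfies
\begin{equation}\label{reflect}
w_{\check f}(-\sigma)=w_f(\sigma).
\end{equation}
This reflection exchanges front and back faces, and replaces $a_i$ by $-a_i-\ell_i^B$.

\begin{lemma}\label{weights}
There is a constant $b$, depending only on $\L$, such that the following statements hold.
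\begin{itemize}
\item[(a)] The weight of $(\bm k,B)$ is at least the weight of each face. Equality holds for the front face in the direction $i$ if $a_i(\bm k)\geq b$, and for the back face if $a_i(\bm k)\leq-b$.
\item[(b)] Replacing $f$ by $f-x_i$ lowers the weight of $(\bm k,B)$ by $k_i$ or $k_i+1$.
\item[(c)] The edge $(\bm k,\{i\})$ has weight $\max\{f(\bm k),f(\bm k+\bm e_i)\}+h_i(|a_i(\bm k)|)$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{alex}, the terms with $i\in C$ vanish once $a_i$ is large, and then $h_B=h_{B\setminus i}$. Since $h_B$ is nonincreasing, this proves (a) for front faces, and \eqref{reflect} gives the back faces. In (b), $a_i$ increases by one and the other $a_j$ are unchanged. Part (c) is the definition when $a_i\geq0$, and follows from \eqref{reflect} otherwise.
\end{proof}

So the cells of weight at most $m$ form a subcomplex $S_m=S_m(f)$ of $\R^n$. We use homology with possibly infinite cellular chains, that is, Borel--Moore homology. Then
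$$\E_k(f,m)=H_k(S_m,S_{m-1}).$$
Put $\E_k(f)=\prod_m\E_k(f,m)$. We define the \emph{degree} of $\E_k(f,m)$, and of a $k$-cell of weight $m$, to be $k-2m$. If $X$ is an open or closed union of cells, $\E(f|X)$ is defined in the same way from the cells of $X$.

\subsection{Adding a meridian}
Let $\L'=\L\cup L_{n+1}$, where $L_{n+1}$ is a meridian of $L_i$ with linking number one. We write $y$ for the new coordinate.

\begin{lemma}\label{meridian}
The link $\L'$ is an L--space link. For any potential, the weight of $\sigma\times(y,y+1)$ is the larger of the weights of $\sigma\times\{y\}$ and $\sigma\times\{y+1\}$.
\end{lemma}

\begin{proof}
Take large framings on $\L$. Surgery on the meridian with coefficient $\infty$ or $1$ gives a large surgery on $\L$. By surgery induction \cite[Lemma 2.5]{Liu}, every positive integer coefficient gives an L--space.

Suppose $n+1\in C$. Then $\L_C$ is the unknot, or is split, or is a connected sum with a Hopf link. In the last case $\Delta_{\L_C}$ does not involve $t_{n+1}$. In all cases $\chi_C(\bm u)=0$ for $u_{n+1}>0$. By \eqref{alex}, the cell has the weight of its front face if $a_{n+1}\geq0$. By \eqref{reflect}, it has the weight of its back face if $a_{n+1}\leq-1$. Now apply Lemma \ref{weights}(a).
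\end{proof}

The next lemma removes the variable $y$. It is in the spirit of the reduction theorem for lattice cohomology \cite{LN}.

\begin{lemma}\label{reduce}
Let $F(\bm x,y)=f_0(\bm x)+\psi(y)-x_iy$ be a potential for $\L'$ such that $\psi'(y):=\psi(y+1)-\psi(y)$ is strictly increasing. Put
$$f(\bm x)=\min_yF(\bm x,y),\qquad \eta(k)=\min\{y\mid\psi'(y)>k\}.$$
Then $y=\eta(k)$ attains the minimum both when $x_i=k$ and when $x_i=k+1$. The projection $\R^{n+1}\to\R^n$ maps $S_m(F)$ onto $S_m(f)$ and induces isomorphisms $\E_j(F,m)\cong\E_j(f,m)$ for all $j$ and $m$.
\end{lemma}

\begin{proof}
The first claim follows from $\psi'(\eta(k)-1)\leq k$ and $\psi'(\eta(k))\geq k+1$. Fix $\sigma=(\bm k,B)$. By Lemma \ref{weights}(b), passing from $\sigma\times\{y\}$ to $\sigma\times\{y+1\}$ changes the weight by $\psi'(y)-k_i$ or $\psi'(y)-k_i-1$. So the weight is nonincreasing up to $y=\eta(k_i)$, is nondecreasing afterwards, and tends to $+\infty$ in both directions. Its minimum is $w_f(\sigma)$, because $F(\cdot,\eta(k_i))$ agrees with $f$ on the vertices of $\sigma$.

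By Lemma \ref{meridian}, the part of $S_m(F)$ above $\sigma$ is the product of $\sigma$ with a nonempty compact interval if $w_f(\sigma)\leq m$, and is empty otherwise. Filtering by the skeleta of $S_m(f)$ shows that $H_*(S_m(F))\to H_*(S_m(f))$ is an isomorphism. The five lemma finishes the proof.
\end{proof}

We call $f$ the \emph{reduction} of $F$, and use the same word when several variables are removed in turn.

\section{The surgery complex and its truncations}\label{sec:complex}

\subsection{Integral surgeries}
Let $\Lambda$ be a nonsingular integral surgery matrix. The Spin$^c$ structures on $S^3_\Lambda(\L)$ are identified with $\H(\L)/\Lambda\Z^n$, and conjugation is $\bm s\mapsto-\bm s$. A potential $F$ is \emph{quadratic}, with framing $\Lambda$, if $\bm a(\bm x)=\bm s-\bm\ell/2+\Lambda\bm x$ for some $\bm s\in\H(\L)$. We then write $\s_F=[\bm s]$. If $F(\bm c-\bm x)=F(\bm x)$ for some $\bm c\in\Z^n$, then $\s_F$ is self-conjugate, since the reflection changes the sign of $\bm a+\bm\ell/2$ on the $n$-cells.

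In this notation the link surgery theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.1 and Section 14.1]{MO}}]\label{MO}
Fix Heegaard data for $\L$. For each quadratic potential $F$ there is a relatively $\Z$-graded complex $C^-(F)$ over $\F[[U]]$ which computes $HF^-(S^3_\Lambda(\L),\s_F)$ and has the following properties.
\begin{itemize}
\item[(a)] It is the product, over the cells $(\bm k,B)$, of the complexes $\A^-(\L_B,\bm a(\bm k)|_B+\bm\ell^B/2)$. The differential maps the factor of a cell to itself and to the factors of its faces.
\item[(b)] The subcomplex carried by the closed cube $Q=[0,1]^n$ depends on $\bm a(\bm0)$ but not on $\Lambda$.
\item[(c)] Fix some of the coordinates at integer values, and suppose that the remaining sublink has nonsingular framing. The subcomplex carried by this \emph{slice} is a surgery complex for that sublink and the restriction of $F$.
\end{itemize}
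\end{theorem}

Each factor has homology $\F[[U]]$, and the map from a cell $\sigma$ to a codimension one face $\tau$ induces $U^{w(\sigma)-w(\tau)}$; see \cite{Liu,GN}. So, after an overall shift, the generator of each factor lies in the degree of its cell. The quotient $\widehat C(F)=C^-(F)/U$ computes $\widehat{HF}$. Filtering it by the dimension of cells gives a spectral sequence with second page $\E(F)$. The differential $d_j$ lowers dimension by $j$ and degree by one. It therefore vanishes for even $j$, and lowers the weight by $(j-1)/2$ for odd $j$.

We use $\mathrm{Pin}(2)$-symmetry only through the next lemma.

\begin{lemma}\label{pin}
Let $\s$ be a self-conjugate Spin$^c$ structure on a rational homology sphere $Y$. Then $\widehat{HF}(Y,\s)$ cannot be three-dimensional with generators in three consecutive degrees.
\end{lemma}

\begin{proof}
Suppose it is. Then $HF^+_{\mathrm{red}}(Y,\s)\cong\F[U]/U^k$ for some $k$. If its lowest degree is $j$, then $\widehat{HF}$ lies in degrees $d$, $j$ and $j+2k-1$, where $d=d(Y,\s)$. Hence $k=1$. Hanselman, Kutluhan and Lidman proved that if $\s$ is self-conjugate and $HF^+_{\mathrm{red}}(Y,\s)\cong\F$, then $j=d$ or $j=d-1$; see \cite[Corollary 2]{HKL} and \cite[Theorem 2]{Lin}. So two of the three degrees coincide, a contradiction.
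\end{proof}

\subsection{Rational surgeries}
Let $n=3$, and let $\bm r\in\Q^3$ have nonsingular $\Lambda$. Give $L_i$ the framing $\lfloor r_i\rfloor$. If $r_i\notin\Z$, write
$$r_i=\lfloor r_i\rfloor+1/\rho,\qquad \rho=b_1-1/(b_2-1/(\cdots-1/b_t)),\qquad b_j\geq2,$$
and attach to $L_i$ a chain of successive meridians with framings $-b_1,\dots,-b_t$. This gives an integrally framed L--space link $\widetilde\L$ whose surgery is $Y=S^3_{\bm r}(\L)$.

\begin{proposition}\label{rational}
Every quadratic potential $F$ for $\widetilde\L$ with this framing reduces, up to a constant, to some $f=f_{\bm\theta}$, and every $\bm\theta$ occurs. The group $\widehat{HF}(Y,\s_F)$ is isomorphic to the homology of $\E(f)$ with respect to a differential whose only components are
$$d_3:\E_3(f,m+1)\to\E_0(f,m).$$
\end{proposition}

\begin{proof}
We remove each chain starting from its free end. Suppose that the last remaining variable $y$ has $-\psi'(y)=\lfloor\theta-\rho y\rfloor$, where $\rho=p/q>1$ is in lowest terms and $\theta\in\frac1q\Z$. This holds at the start, with $\rho=b_t$. Lemma \ref{reduce} applies, and $\eta(x)=\lfloor(x+\theta)/\rho\rfloor+1$. Let the preceding variable $x$ have framing $d$. In the reduction, the term $dx+c$ of its function $a$ becomes
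$$dx+c+\eta(x)=\lfloor(d+1/\rho)x+c+1+\theta/\rho\rfloor .$$
The slope $d+1/\rho$ has denominator $p$, and the constant term runs through $\frac1p\Z$ as $\theta$ varies. The first claim follows by induction. So the second page for $\widehat C(F)$ is $\E(f)$. It lies in dimensions $0,\dots,3$, and only $d_3$ can be nonzero.
\end{proof}

\subsection{Truncations}
\begin{lemma}\label{truncate}
The following statements hold when $N$ is sufficiently large.
\begin{itemize}
\item[(a)] Fix $\bm s\in\H(\L)$, and let $F$ be the corresponding quadratic potential with all framings equal to $-N$. The inclusion of $Q=[0,1]^n$ induces an isomorphism $\E(F|Q)\cong\E(F)$.
\item[(b)] Fix a potential $f_0$ whose functions $a_i$ grow at most linearly, and let $f=f_0-N\sum_i\lfloor x_i^2/4\rfloor$. Restriction of chains to $O=(-1,1)^n$ induces an isomorphism $\E(f)\cong\E(f|O)$.
\end{itemize}
\end{lemma}

\begin{proof}
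In both cases only finitely many cells have a given weight, because the potential tends quadratically to $\pm\infty$ while $h_B(\bm a(\bm k))$ grows at most linearly. Below, $c$ is a constant independent of $N$ and $t$.

(a) For $t\geq1$, enlarge $[1-t,t]^n$ to $[-t,t+1]^n$ one coordinate at a time. The cells added in the direction $i$ come in pairs, with $i$-th factors $(t,t+1)$ and $\{t+1\}$, or $(-t,1-t)$ and $\{-t\}$. On the larger cell of a pair, $a_i\leq-Nt+ct$ in the first case and $a_i\geq Nt-ct$ in the second. By Lemma \ref{weights}(a), the cells of a pair have equal weights. So the added cells form the mapping cone of an isomorphism, and the homology does not change.

(b) Enlarge $(-t,t)^n$ to $(-t-1,t+1)^n$ in the same way. The pairs have $i$-th factors $(t,t+1)$ and $\{t\}$, or $(-t-1,-t)$ and $\{-t\}$. Since $\lfloor(t+1)^2/4\rfloor-\lfloor t^2/4\rfloor\geq t/2$, we have $a_i\geq Nt/2-ct$ in the first case and $a_i\leq-Nt/2+ct$ in the second. We conclude as in (a).
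\end{proof}

\section{L--space surgeries on 3-component L--space links}\label{sec:three}

Throughout this section, $F$ and $f$ are as in Proposition \ref{rational}. We call $f$ \emph{exceptional} if it satisfies condition (b) of Theorem \ref{thm:main}. Translating the variables does not change $\s_F$, and we do so freely.

\subsection{The groups $\E_0$ and $\E_3$}
We have $f(\bm x)=-\frac12\bm x^T\Lambda\bm x+O(1+|\bm x|)$, and $\Lambda$ is nonsingular. So $\Lambda$ is negative definite if $f$ is bounded below, and positive definite if $f$ is bounded above.

\begin{lemma}\label{low}
Suppose that $\E_1(f)=0$ and $\E_0(f,m)\neq0$. Then $S_{m-1}=\emptyset$, $\dim\E_0(f)=1$, and $\Lambda$ is negative definite.
\end{lemma}

\begin{proof}
The group $H_0(S_m)$ is a product of copies of $\F$, one for each compact component. As $\E_0(f,m)\neq0$, some compact component $V$ misses $S_{m-1}$. Let $v$ be a vertex of $V$, and let $v'$ be any vertex of $S_m$. They are joined by a path in some $S_k$. Since $\E_1(f)=0$, the map $H_0(S_m)\to H_0(S_k)$ is injective, so $v'\in V$. Thus $S_m=V$ and $S_{m-1}=\emptyset$. In particular $m=\min f$, and the lemma follows.
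\end{proof}

\begin{lemma}\label{high}
Suppose that $\E_2(f)=0$ and $\E_3(f,M)\neq0$. Then $M$ is the largest weight of any cell, $\E_3(f)$ is spanned by the sum of all cubes of weight $M$, and $\Lambda$ is positive definite.
\end{lemma}

\begin{proof}
Let $z$ be a nonzero sum of cubes of weight $M$ whose boundary lies in $S_{M-1}$. Since $\E_2(f,M-1)=0$, we can add cubes of weight $M-1$ so that the boundary lies in $S_{M-2}$. Continuing, we can push the boundary into any $S_k$ by adding cubes of weight less than $M$. Any two cubes are joined by a finite sequence of adjacent cubes, and for small $k$ the squares between them miss $S_k$. So every cube occurs in the modified chain once $k$ is small enough. Hence every cube of weight at least $M$ occurs in $z$.
\end{proof}

For an exceptional $f$ we have $\dim\E_1(f)+\dim\E_2(f)\leq1$. So one of these lemmas applies, and $\Lambda$ is definite. We treat the two signs in turn.

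\subsection{Negative definite surgeries}
\begin{proposition}\label{negcase}
Suppose that $f$ is exceptional and $\E_1(f)=0$. Then $\L$ is Brunnian, $H_\L(\bm0)=1$, and $\E_3(f)$ is spanned by a single cube, on which $\bm a=\bm0$. Moreover, $\dim\widehat{HF}(Y,\s_F)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{low}, all $S_k$ are compact and all cells of $S_m$ have weight $m$. As $H_3(S_{m+1})=0$, the group $\E_3(f,m+1)$ injects into $H_2(S_m)=\E_2(f,m)$. Since $\dim\E(f)=3$, both groups are one-dimensional.

A nonzero finite 2-cycle in $\R^3$ contains squares parallel to all three coordinate planes. The function $f$ is constant on the vertices of each such square in $S_m$, and the square has weight $m$. This gives $l_{ij}=0$ and $h_{\{i,j\}}(\bm0)=0$ for all $i\neq j$. An algebraically split L--space link with $H(\bm 0)=0$ is an unlink \cite[Section 2.3]{GLLM}, so $\L$ is Brunnian.

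Now $f$ is a sum of convex functions of one variable, so it attains its minimum exactly on the lattice points of a box. A cell $(\bm k,B)$ of this box has weight $m+h_B(\bm0)$. Since $H_2(S_m)\cong\F$, the box is a single cube and $S_m$ is its boundary. We may assume that the cube is $Q=[0,1]^3$. It is the only finite 3-chain bounded by $S_m$, so it spans $\E_3(f,m+1)$, and $H_\L(\bm0)=1$. The group $\E(f|Q)$ has three generators: a vertex, $\partial Q$ and $Q$. Their degrees are $-2m$, $2-2m$ and $1-2m$.

Consider the quadratic potential $F_N=m+N\sum_i x_i(x_i-1)/2$ for $\L$. It has framings $-N$, agrees with $f$ on $Q$, and is symmetric about the center of $Q$. By Lemma \ref{truncate}(a), the subcomplex carried by $Q$ computes $\widehat{HF}$ in a self-conjugate Spin$^c$ structure. By Lemma \ref{pin}, in this subcomplex $d_3$ sends $Q$ to the class of a vertex.

By Lemma \ref{reduce}, the chain variables of $F$ can be fixed at values which attain the minimum for all $\bm x\in\{0,1\}^3$. Theorem \ref{MO}(b) and (c) identify the subcomplex of $\widehat C(F)$ carried by this copy of $Q$ with the one just considered. Its vertices represent the nonzero class of $\E_0(f,m)$. By naturality, $d_3\neq0$ for $\widehat C(F)$.
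\end{proof}

\begin{example}\label{borromean}
The Borromean rings form an L--space link. Their $H$-function agrees with that of the unlink, except that $H(\bm0)=1$ \cite{GLLM}. So $\bm0$ is a very good point. Take $\bm r=(-1,-1,-1)$ and $\bm\theta=\bm0$. Then $S_0=\partial Q$, and $S_k$ is contractible for $k\geq1$. Thus $f$ is exceptional. The surgery is the Poincar\'e sphere, and condition (b) cannot be omitted from Theorem \ref{thm:main}.
\end{example}

\subsection{Positive definite surgeries}
\begin{proposition}\label{poscase}
Suppose that $f$ is exceptional and $\E_2(f)=0$. Then $0<r_i<2g_i-1$ for all $i$, and $\dim\widehat{HF}(Y,\s_F)=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: locating the configuration.} By Lemma \ref{high}, $\Lambda$ is positive definite and no cell has weight greater than $m+1$. Let $V$ be a compact component of $S_m$ which misses $S_{m-1}$. Take a maximal segment of $V$ in the direction $i$, possibly a single point. The two edges extending it have weight $m+1$. If $L_i$ were unknotted, Lemma \ref{weights}(c) would give $f=m+1$ at both of their outer ends. This is impossible, because $r_i>0$ makes $f$ concave in $x_i$. So $h_i(0)>0$ for all $i$. By Lemma \ref{weights}(c) again, $V$ contains no edge, and we may assume $V=\{\bm0\}$.

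The other 26 cells of $O=(-1,1)^3$ now have weight $m+1$. Hence $\E(f|O)$ has three generators, of dimensions $0$, $1$, $3$ and degrees $-2m$, $-2m-1$, $-2m+1$. The last one is the sum of the eight cubes. By Lemma \ref{high}, it is the restriction of the generator of $\E_3(f)$.

Put $\alpha_i^\pm=f(\bm0)-f(\pm\bm e_i)$. The edge from $\bm0$ to $\pm\bm e_i$ has weight $m+h_i(\alpha_i^\pm)$. Therefore
$$n_i^\pm:=g_i-1-\alpha_i^\pm\geq0 .$$
By \eqref{ftheta}, $r_i-1<\alpha_i^++\alpha_i^-\leq2g_i-2$. This proves the first claim.

\emph{Step 2: isolating it.} Enlarge $\widetilde\L$ by adding new meridians to each $L_i$. Each of them contributes a term $\psi(y)-x_iy$ to the potential. We add
\begin{itemize}
\item $n_i^+$ meridians with framing $-1$ and $\psi(y)=y(y-1)/2$;
\item $n_i^-$ meridians with framing $-1$ and $\psi(y)=y(y+1)/2$;
\item $N$ meridians with framing $-2$ and $\psi(y)=y^2$, where $N$ is large.
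\end{itemize}
Call the resulting quadratic potential $F^\sharp$. Its framing is nonsingular, since eliminating the meridians adds a positive diagonal matrix to $\Lambda$. Its reduction is
$$f^\sharp=f-\sum_i\Big(n_i^+\frac{x_i(x_i+1)}2+n_i^-\frac{x_i(x_i-1)}2+N\Big\lfloor\frac{x_i^2}4\Big\rfloor\Big).$$
In particular,
\begin{equation}\label{values}
f^\sharp(\bm0)=m,\qquad f^\sharp(\pm\bm e_i)=m-(g_i-1).
\end{equation}
Setting the new variables to zero recovers $F$, so $w_{f^\sharp}\leq w_f$. The six edges at $\bm0$ still have weight $m+h_i(g_i-1)=m+1$. Hence $w_{f^\sharp}=w_f$ on $O$. By Lemma \ref{truncate}(b), restriction gives an isomorphism $\E(f^\sharp)\cong\E(f|O)$.

\emph{Step 3: finding a symmetric slice.} Consider the original chain on $L_i$, if there is one. Let $y$ be its first variable, and let $\psi$ and $\eta$ be as in Lemma \ref{reduce}, after the rest of the chain has been removed. Put $c=\eta(-1)$. Then $\eta(0)$ is $c$ or $c+1$.

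If $\eta(0)=c$, we fix $y=c$, and fix the rest of the chain at minimizing values. If $\eta(0)=c+1$, then $\psi(c)=\psi(c+1)$. In this case we keep $y$, and fix the rest of the chain at values which are minimizing for both $y=c$ and $y=c+1$. The function of $y$ that remains is a quadratic polynomial with equal values at $c$ and $c+1$. So it is symmetric about $c+\frac12$.

Let $F^\flat$ be the restriction of $F^\sharp$ to this slice, and let $f^\flat$ be its reduction. The framing is nonsingular for large $N$. The slice contains a minimizer of $F^\sharp$ above every point of $\{-1,0,1\}^3$, so $f^\flat=f^\sharp$ at these points. Lemma \ref{truncate}(b) applies to $f^\flat$ as well, and gives $\E(f^\flat)\cong\E(f|O)$.

The link of this slice consists of $\L$ and meridians of its components. Thus
$$F^\flat(\bm x,\bm y)=F_0(\bm x)+\sum_j\big(\psi_j(y_j)-x_{i(j)}y_j\big),$$
where $F_0$ is a quadratic polynomial and $\psi_j(c_j-y)=\psi_j(y)$ for some integers $c_j$. It follows that
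$$F^\flat(-\bm x,\bm c-\bm y)=F^\flat(\bm x,\bm y)+\lambda(\bm x)$$
for a linear function $\lambda$. Minimizing over $\bm y$ gives $f^\flat(-\bm x)=f^\flat(\bm x)+\lambda(\bm x)$, and \eqref{values} shows that $\lambda=0$. So $\s_{F^\flat}$ is self-conjugate. By Lemma \ref{pin}, $d_3\neq0$ for $\widehat C(F^\flat)$.

\emph{Step 4: comparing the differentials.} Theorem \ref{MO}(c) gives filtered inclusions
$$\widehat C(F)\longrightarrow\widehat C(F^\sharp)\longleftarrow\widehat C(F^\flat).$$
By Lemma \ref{reduce}, the maps on second pages are induced by the inclusions $S_k(f)\subset S_k(f^\sharp)\supset S_k(f^\flat)$. They commute with restriction to $O$. So the right map is an isomorphism on second pages, and $d_3\neq0$ for $\widehat C(F^\sharp)$. By Step 1, the left map takes the generator of $\E_3(f)$ to the generator of $\E_3(f^\sharp)$. Hence $d_3\neq0$ for $\widehat C(F)$.
\end{proof}

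\subsection{The set of L--space surgeries}\

\medskip
\textbf{Proof of Theorem \ref{thm:main}:} By Proposition \ref{rational}, it is enough to show that $\dim\widehat{HF}(Y,\s_F)=1$ if and only if $f$ satisfies (a) or (b). Condition (a) is clearly sufficient. Condition (b) is sufficient by Propositions \ref{negcase} and \ref{poscase}. Together with Lemmas \ref{low} and \ref{high}, these also give the last sentence of the theorem.

Conversely, suppose that $\dim\widehat{HF}(Y,\s_F)=1$. If $d_3=0$, then (a) holds. Otherwise $\E_3(f,m+1)$ and $\E_0(f,m)$ are nonzero for some $m$. The groups $\E_1(f)$ and $\E_2(f)$ survive, so one of them vanishes. By Lemma \ref{low} or Lemma \ref{high}, $d_3$ has rank one. Thus $\dim\E(f)=3$, and (b) holds. \qed

\medskip
Corollary \ref{cor:det} follows from Theorem \ref{thm:main} and \eqref{alex}, since a surgery with $\det\Lambda=0$ is not a rational homology sphere.

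\medskip
\textbf{Proof of Theorem \ref{thm:good}:} Suppose that $\L$ has a very good point, that $S^3_{\bm r}(\L)$ is an L--space, and that $\Lambda$ is not positive definite. We show that $\L$ is the Borromean rings.

Let $\bm s$ be any very good point, and take $\bm\theta=\bm s-\bm\ell/2$. The cube at the origin is heavier than all of its faces, so it is a nonzero element of $\E_3(f)$. By Lemma \ref{high}, $\E_2(f)\neq0$. So Theorem \ref{thm:main} shows that $f$ is exceptional, with $\E_1(f)=0$. By Proposition \ref{negcase}, $\L$ is Brunnian, $H_\L(\bm0)=1$ and $\bm s=\bm0$.

Let $H_0$ be the $H$-function of the unlink. As $\L$ is Brunnian, all cells of dimension at most two have the same weights as for the unlink. Hence $H_\L\geq H_0$, and every point where $H_\L>H_0$ is very good. So $\sum_{\bm s}(H_\L-H_0)(\bm s)=1$. For a 3-component Brunnian L--space link, this sum is the square of the triple linking number, and it equals one only for the Borromean rings \cite[Theorems 1.3 and 1.6]{GLLM}. \qed

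\section{Very negative surgeries on $n$-component L--space links}\label{sec:negative}

Call a link \emph{two-sided} if it and its mirror are both L--space links. This is the hypothesis of Theorem \ref{thm:negative}, and it passes to sublinks. A two-sided knot is the unknot, and a two-sided 2-component link is the unlink or the Hopf link \cite[Theorem 1.4]{BLiu}. So all linking numbers of a two-sided link are $0$ or $\pm1$.

Let $\L$ be two-sided, fix $\bm s\in\H(\L)$, and consider the cube $Q=[0,1]^n$. In the coordinates $z_i=x_i-\frac12$, the potential on its vertices is
\begin{equation}\label{spin}
f=\mathrm{const}-\sum_is_iz_i-\sum_{i<j}l_{ij}z_iz_j .
\end{equation}
Write $\widehat C(Q)$ and $C^-(Q)$ for the subcomplexes carried by $Q$. By Lemma \ref{truncate}(a), $\widehat C(Q)$ has homology $\F$. It follows that $C^-(Q)$ has homology $\F[[U]]$.

\subsection{The linking graph}
\begin{proposition}\label{forest}
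The linking graph of a two-sided link is a forest.
\end{proposition}

\begin{proof}
Otherwise, we pass to the sublink of a shortest cycle, and assume that the graph is a cycle of length $n\geq3$. Take $\bm s=\bm0$. For a vertex of $Q$, let $\nu$ be the number of edges $ij$ of the cycle with $l_{ij}z_iz_j<0$. The parity of $\nu$ is constant, and by \eqref{spin} we may take $f=\lfloor\nu/2\rfloor$.

Every proper face of dimension $k$ has a vertex with $\nu\geq k$, as one sees by choosing the free coordinates in order around the cycle. Some vertex of $Q$ has $\nu\geq n-1$. The weight of a cell is at least the maximum of $f$ on its vertices, and the $n$-cell is a cycle only if it is heavier than all of its faces. It follows that $\E(f|Q)$ lies in degrees at most $0$ if $\nu$ is even, and at most $1$ if $\nu$ is odd.

If $\nu$ is even, $S_0\cap Q$ consists of two opposite vertices. They give two classes of dimension $0$ and degree $0$, and both survive. If $\nu$ is odd, $S_0\cap Q$ is a circle with $2n$ vertices. It gives a class of dimension $1$ and degree $1$, which survives, while the Euler characteristic of $\widehat C(Q)$ is $+1$. In both cases the homology of $\widehat C(Q)$ is larger than $\F$.
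\end{proof}

\subsection{Links without Borromean sublinks}
For a forest of unknots, the weight of every cell is the maximum of $f$ on its vertices. This is immediate for an unlink, and follows in general from Lemma \ref{meridian}.

\begin{proposition}\label{rigid}
Let $\L$ be a two-sided link with $n\geq3$ components, other than the Borromean rings. If all proper sublinks of $\L$ are forests of unknots, then the weight of every cell is the maximum of $f$ on its vertices.
\end{proposition}

\begin{proof}
Only the $n$-cells are in question. Let $f_-$ and $f_+$ be the minimum and maximum of \eqref{spin}, and write the weight of the $n$-cell as $f_++\beta(\bm s)$. Then $\beta\geq0$, and $\beta$ has finite support by Lemma \ref{weights}(a). Also $\beta=H_\L-H_{\L_0}$, where $\L_0$ is the forest of unknots with the same linking numbers. Suppose that $\beta(\bm s)>0$ for some $\bm s$. Let $c$ be the number of trees in the linking graph.

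On $Q$, the function $f$ is monotone in the coordinate of any leaf or isolated vertex of the graph. Collapsing these coordinates one at a time shows that $S_k\cap Q$ is contractible for $f_-\leq k<f_+$. It equals $\partial Q$ for $f_+\leq k<f_++\beta(\bm s)$, and equals $Q$ afterwards. The second page of the spectral sequence for $C^-(Q)$ consists of the groups $H_*(S_k\cap Q)$, with $U$ acting by inclusion. So it is the sum of $\F[[U]]$, in dimension $0$ with top degree $-2f_-$, and $\F[U]/U^{\beta(\bm s)}$, in dimension $n-1$ with top degree $n-1-2f_+$. The later differentials are $U$-linear, so they vanish. Since the homology is $\F[[U]]$, the second summand lies in the degrees directly above the first. Thus
\begin{equation}\label{width}
n-1=2(f_+-f_-)+2\beta(\bm s).
\end{equation}

Averaging \eqref{spin} over $\pm\bm z$ removes the linear term. On a forest, the signs of the $n-c$ nonzero terms $l_{ij}z_iz_j$ can be chosen independently. Hence $2(f_+-f_-)\geq n-c$, and \eqref{width} gives $c\geq3$. If $n=3$, then $\L$ is Brunnian, and \eqref{width} forces $\bm s=\bm0$ and $\beta(\bm0)=1$. As in the proof of Theorem \ref{thm:good}, $\L$ is then the Borromean rings. So $n\geq4$.

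Let $Z$ be the surgery on $\L$ with framings $-\ell_i$. Then $H_1(Z;\Z)=\Z^c$, and the meridians of each tree all represent the same basis element. The link $\L_0$ is split, so its Alexander polynomial vanishes. Comparing \eqref{alex} for $\L$ and $\L_0$ gives, up to a unit,
$$\Delta_\L=\prod_i(t_i-1)\cdot\sum_{\bm s}\beta(\bm s)\bm t^{\bm s}.$$
Each Dehn filling divides the Milnor torsion by the image of $t_i-1$. Therefore
$$|\Delta_Z(1,\dots,1)|=\sum_{\bm s}\beta(\bm s)>0 .$$
For a closed oriented 3-manifold with first homology $\Z^c$, the number $|\Delta_Z(1,\dots,1)|$ is zero if $c\geq4$, and is the square of the triple cup product of a basis of $H^1(Z;\Z)$ if $c=3$ \cite[Chapters II and III]{Tu}. So $c=3$ and this cup product is nonzero.

Let $T_1,T_2,T_3$ be the sublinks of the three trees, where $T_3$ has at least two components. For $i=1,2$, choose a Seifert surface $\Sigma_i$ for $T_i$ which misses the other two trees. Up to sign, the cup product is
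$$\sum_{K\subset T_3}\mathrm{lk}(\Sigma_1\cap\Sigma_2,K).$$
Each term is the corresponding cup product for $T_1\cup T_2\cup K$. This is a proper sublink, so it is the split union of $T_1$, $T_2$ and $K$, and the term vanishes. We have reached a contradiction.
\end{proof}

\textbf{Proof of Theorem \ref{thm:negative}:} The first claim is Proposition \ref{forest}. Sublinks of a forest of unknots are forests of unknots, so none of them is the Borromean rings.

Conversely, let $\L$ be two-sided with no Borromean sublink. We argue by induction on $n$, and may assume that $n\geq3$ and that $\L$ is not split. Let $L_n$ be a leaf or an isolated vertex of the linking graph, oriented so that $\ell_n\in\{0,1\}$. If $a_n\geq0$ on an $n$-cell, then $f$ is nonincreasing in $x_n$ on its vertices. So Proposition \ref{rigid} shows that $H_\L(\bm s)$ is independent of $s_n$ for $s_n\geq\ell_n/2$. When $s_n>\ell_n/2$, the inclusion $\A^-(\L,\bm s-\bm e_n)\to\A^-(\L,\bm s)$ is therefore a quasi-isomorphism. Hence $HFL^-(\L,\bm s)$, and with it $\widehat{HFL}(\L,\bm s)$, vanishes for $s_n>\ell_n/2$.

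Let $x$ be the Thurston norm of the class dual to the meridian of $L_n$. Since $\L$ is not split, \cite[Theorem 1.1]{OS08} gives
$$x+1=2\max\{s_n\mid\widehat{HFL}(\L,\bm s)\neq0\}\leq\ell_n .$$
So $\ell_n=1$ and $x=0$. Choose a norm-minimizing surface whose boundary consists of a longitude of $L_n$ and a meridian of its neighbor $L_j$. The meridian is homologically nontrivial in the exterior, so both curves lie on the same component of the surface. This component is an annulus. Thus $L_n$ is a meridian of $L_j$. By induction $\L\setminus L_n$ is a forest of unknots, and therefore so is $\L$. \qed

\end{document}
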